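\documentclass[aps,pra,twocolumn,amsfonts,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Multipole Resonances and Exact Frequency Sum Rules of Bose-Einstein Condensates in a Synthetic Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the hydrodynamic spectrum of a trapped spin-orbit-coupled condensate in a detuning gradient of arbitrary strength and direction. The recently reported beating between a scissors mode and a three-dimensional shape oscillation turns out to be the first member of an infinite hierarchy: multipole order $\ell$ has at least $\lfloor \ell/2\rfloor$ such resonances. We give an algebraic formula for the beat frequency and evaluate it in closed form for one resonance of every order. We also determine all quadrupole resonances. To all orders in the gradient, we obtain explicit quadrupole secular equations for a field along a trap axis, and an exact sum rule for the squared frequencies of each multipole order for any direction. Spin-dependent interactions are treated analytically. To first order they shift the quadrupole resonances as if the effective mass were evaluated at $4/9$ of the peak density.
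\end{abstract}

\maketitle

\section{Introduction}

Raman dressing lets neutral atoms feel the gauge fields familiar from electrons in solids. It has produced both synthetic magnetic fields~\cite{Spielman,Lin09} and spin-orbit coupling (SOC)~\cite{Lin11} in Bose-Einstein condensates (BEC). SOC changes the relation between current and phase, so that a condensate can carry vorticity without vortices~\cite{Martone,Stringari17,Review}. A detuning gradient sets up such a flow in equilibrium~\cite{QuStringari}.

Collective modes are a sensitive probe of this flow, which causes a Hall response~\cite{LeBlanc} and a precession of the dipole motion~\cite{QuStringari}. Qu \textit{et al.}~\cite{Qu23} found two trap conditions under which the $xy$ scissors mode is degenerate with a shape oscillation, and they calculated the beat frequency at the first. He \textit{et al.}~\cite{He} demonstrated beating at the second, where all three widths oscillate, but gave no formula for its frequency. They also studied tilted fields and, numerically, spin-dependent interactions. Other recent work addresses quenches of the field direction~\cite{Pang} and gradient sensing through expansion~\cite{Chen}. The mode theory of Refs.~\cite{Qu23,He,Pang} covers dipole and quadrupole modes, the zero-momentum phase, spin-independent interactions, and an equilibrium state linear in the gradient.

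Two older lines of work supply tools for going further. Without a field, the hydrodynamic (HD) modes are polynomials~\cite{Stringari96}, known for any triaxial trap~\cite{CG}. In rotating traps the stationary states are ellipsoids~\cite{Recati}, whose polynomial modes have been computed numerically to locate instabilities~\cite{Sinha}. That approach has been applied to synthetic fields~\cite{Taylor} and tilted rotation axes~\cite{Prasad}. We adopt its ellipsoidal states and its ordering of modes by polynomial degree.

In this paper we show that the beating of Ref.~\cite{He} recurs in every multipole order, and we derive its frequency [Eqs.~\eqref{beat}, \eqref{beat2} and \eqref{ladder}]. We then obtain secular equations and sum rules that hold at finite gradient and on both sides of the plane-wave transition [Eqs.~\eqref{even}, \eqref{odd} and \eqref{sumrule}]. We also give the first-order effect of spin-dependent interactions on the beating [Eq.~\eqref{beatG}]. All results are analytical.

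Section~\ref{model} reduces the HD equations to finite matrices. Sections~\ref{quad} and \ref{multi} treat the quadrupole and higher modes. Section~\ref{inter} adds spin-dependent interactions, Sec.~\ref{direction} considers general gradients, and Sec.~\ref{concl} concludes.

\section{Model}\label{model}

With $\hbar=1$, the single-particle Hamiltonian is
\begin{equation}
H_0=\frac{(\hat{\bm p}-k_0\sigma_z\bm e_x)^2}{2m}+V_{\rm trap}-\frac{\Omega}{2}\sigma_x-k_0(\bm\eta\cdot\bm r)\sigma_z .
\end{equation}
Here $V_{\rm trap}=m(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)/2$, $\Omega$ is the Raman coupling, and $\bm\eta$ specifies the detuning gradient. We write $\Omega_c=4E_r=2k_0^2/m$. The intraspecies and interspecies coupling constants are $g$ and $Gg$.

In HD theory~\cite{Martone,Stringari17} the quantum pressure is dropped and the two components share a phase $\phi$. The energy is
\begin{align}
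E=\int d^3r\,\Big\{&n\Big[\frac{(\nabla\phi)^2}{2m}+V_{\rm trap}\Big]-\frac{\Omega}{2}\sqrt{n^2-s_z^2}\nonumber\\
&-k_0us_z+\frac g4\big[(1+G)n^2+(1-G)s_z^2\big]\Big\},
\label{energy}
\end{align}
with $u=\partial_x\phi/m+\bm\eta\cdot\bm r$. The spin density $s_z$ minimizes $E$ at each instant, while $\partial_tn=\delta E/\delta\phi$ and $\partial_t\phi=-\delta E/\delta n$.

Except in Sec.~\ref{inter} we take $G=1$. Eliminating $s_z$ gives $E=\int(n\mathcal E+gn^2/2)$, where $\bm p=\nabla\phi$ and
\begin{equation}
\mathcal E=\frac{p^2}{2m}+V_{\rm trap}-\sqrt{k_0^2u^2+\Omega^2/4}.
\end{equation}
At fixed $u$, the first two terms have the minimum $mu^2/2\Gamma$, with $\Gamma=1+\sum_i\eta_i^2/\omega_i^2$. For $\Omega>\Omega_c\Gamma$, $\mathcal E$ is therefore smallest at $u=0$, which is the zero-momentum phase. For $\Omega<\Omega_c\Gamma$ it has two minima, at which the square root equals $\Omega_c\Gamma/2$. We then consider a plane-wave condensate prepared in one of them.

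Measuring $\bm r$, $\bm p$ and $\mathcal E$ from the minimum and expanding to second order, we find
\begin{gather}
\mathcal E=\frac{p^2}{2m}+V_{\rm trap}-\frac{m\rho}{2}u^2,\label{quadratic}\\
\rho=\begin{cases}\Omega_c/\Omega,&\Omega>\Omega_c\Gamma,\\ \Omega^2/(\Omega_c^2\Gamma^3),&\Omega<\Omega_c\Gamma.\end{cases}
\end{gather}
In both cases $\rho\Gamma<1$, and $\kappa\equiv m/m^*=1-\rho$.

Equation~\eqref{quadratic} is not an expansion in $\eta/\omega_i$. Across the cloud $mu^2=O(\mu)$, where $\mu$ is the central mean-field energy. The omitted terms thus vanish as $\mu/E_r\to0$ at fixed $\Omega/\Omega_c\neq\Gamma$ and fixed $\eta/\omega_i$. Throughout, ``exact'' refers to small oscillations of a vortex-free cloud in the limit $\omega_i\ll\mu\ll E_r$.

In the coordinates $\bm q=\sqrt m\,(x/\sqrt\kappa,y,z)$, completing the square gives $\mathcal E=\frac12(\nabla_q\phi-C\bm q)^2+\frac12\bm q^TV\bm q$, with
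\begin{gather}
C=\frac{\rho}{\sqrt\kappa}\,\bm e_x\tilde{\bm\eta}^T,\qquad
\tilde{\bm\eta}=(\sqrt\kappa\,\eta_x,\eta_y,\eta_z)^T,\nonumber\\
V=\diag(\kappa\omega_x^2,\omega_y^2,\omega_z^2)-\frac{\rho}{\kappa}\tilde{\bm\eta}\tilde{\bm\eta}^T .
\label{CV}
\end{gather}
The matrix $V$ is positive definite because $\rho\Gamma<1$. The synthetic field is $B=C^T-C$, and its cyclotron frequency obeys
\begin{equation}
\omega_c^2=\tfrac12\tr B^TB=\rho^2(\eta_y^2+\eta_z^2)/\kappa .
\label{wc}
\end{equation}

Take $gn_0=\mu-\frac12\bm q^TA\bm q$ and a quadratic phase, so that the flow is $\dot{\bm q}=U\bm q$. Bernoulli's equation, continuity, and the existence of the phase require
\begin{equation}
A=V+U^TU,\quad AU+U^TA=0,\quad U-U^T=B.
\label{stat}
\end{equation}
The Appendix shows that a solution always exists. In the eigenbasis of $A$, with eigenvalues $a_1,a_2,a_3$, the last two conditions give $U_{ij}=B_{ij}a_j/(a_i+a_j)$. The variables $\xi_i=q_i\sqrt{a_i/2\mu}$ map the cloud onto the unit ball. There the flow is a rigid rotation, $\dot{\bm\xi}=W\bm\xi=\bm w\times\bm\xi$, with
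\begin{equation}
W=A^{1/2}UA^{-1/2},\qquad W_{ij}=\frac{\sqrt{a_ia_j}}{a_i+a_j}B_{ij}.
\label{W}
\end{equation}

Let $\bm L=-i\bm\xi\times\nabla_\xi$ and $\Lambda=\bm w\cdot\bm L$. The linearized equations are $(\partial_t+i\Lambda)\delta\phi=-g\,\delta n$ and $g(\partial_t+i\Lambda)\delta n=K\delta\phi$. For $\delta\phi\propto e^{-i\omega t}$ they become
\begin{equation}
(\omega-\Lambda)^2\delta\phi=K\delta\phi,\quad
K=-\frac12\sum_ia_i\partial_i(1-\xi^2)\partial_i .
\label{wave}
\end{equation}

Both $K$ and $\Lambda$ are symmetric in $L^2$ of the ball, and neither raises the degree of a polynomial. They therefore preserve each \emph{shell} $\mathcal H_\ell$, the space of polynomials of degree $\ell$ orthogonal to all lower degrees. The shells are complete, and $\ell=1,2,3$ are the dipole, quadrupole and octupole modes. An element of $\mathcal H_\ell$ is fixed by its leading homogeneous part, on which
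\begin{equation}
K=\sum_ia_i\xi_i\partial_i+\frac{\xi^2}{2}\sum_ia_i\partial_i^2 .
\label{K}
\end{equation}

For a weak gradient $U=O(\eta)$. Up to terms of order $\eta^2$, the axes $1,2,3$ are then $x,y,z$, and
\begin{gather}
(a_1,a_2,a_3)=(\kappa\omega_x^2,\omega_y^2,\omega_z^2),\nonumber\\
\bm w=\rho\,\omega_x\Big(0,\,-\frac{\eta_z\omega_z}{a_1+a_3},\,\frac{\eta_y\omega_y}{a_1+a_2}\Big).
\label{weak}
\end{gather}
The component $w_3$ is the coupling $\omega_\eta$ of Refs.~\cite{Qu23,He}. If $P$ projects onto an eigenspace of $K$ within a shell, the first-order frequency shifts from Eq.~\eqref{wave} are the eigenvalues of $P\Lambda P$. We speak of a \emph{resonance} when $P\Lambda P\neq0$. This requires a degeneracy, since $\Lambda$ has zero mean in a real function.

The shifts can be found without integration. On leading parts we introduce a weighted form of the Bargmann product~\cite{Bargmann},
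\begin{equation}
(f,h)=f^*(\sqrt{a_1}\partial_1,\sqrt{a_2}\partial_2,\sqrt{a_3}\partial_3)\,h(\bm\xi),
\label{product}
\end{equation}
where the star conjugates the coefficients. Monomials are orthogonal in this product, and the adjoint of $\xi_i$ is $\sqrt{a_i}\,\partial_i$. The operator~\eqref{K} is thus symmetric here too. Its spectral projector $P$ does not depend on which product is used to compute it.

Suppose the eigenspace is spanned by two modes $f$ and $h$ whose parities differ along the axes $i$ and $j$. Only $L_k$, with $k\ne i,j$, connects them. Their splitting, which is the beat frequency, is therefore given in any shell by
\begin{equation}
\Delta^2=4w_k^2\,\frac{(f,L_kh)\,(h,L_kf)}{(f,f)\,(h,h)} .
\label{beat}
\end{equation}

\section{Quadrupole Modes}\label{quad}

At $\bm\eta=0$, the shell $\mathcal H_2$ contains three scissors modes $\xi_i\xi_j$, with $\omega^2=a_{ij}\equiv a_i+a_j$, and three shape modes. The squared frequencies of the shape modes are the zeros of
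\begin{equation*}
F(\lambda)=\lambda^3-3\lambda^2\sum_ia_i+8\lambda\sum_{i<j}a_ia_j-20a_1a_2a_3 .
\end{equation*}
For distinct $i,j,k$, the operator $L_k$ connects $\xi_i\xi_k$ with $\xi_j\xi_k$ and connects $\xi_i\xi_j$ with the shape modes. It has no other matrix elements, so different components of $\bm w$ cannot cancel. Substitution gives $F(a_{ij})=(a_i-a_j)^2(5a_k-2a_{ij})$. A quadrupole resonance therefore requires
\begin{equation}
a_i=a_j\qquad\text{or}\qquad 5a_k=2a_{ij}
\label{cond}
\end{equation}
for some $k$ with $w_k\neq0$. For $k=3$ these are the first and second degeneracy conditions of Refs.~\cite{Qu23,He}.

Each condition is also sufficient. Take $k=3$ and $\varepsilon=(a_1-a_2)/a_{12}$. Under either condition, Eq.~\eqref{K} shows that
\begin{equation}
f=\xi_1\xi_2,\qquad h=\xi_1^2-\xi_2^2-5\varepsilon\xi_3^2+\varepsilon
\label{fh}
\end{equation}
share the eigenvalue $a_{12}=\omega_{xy}^2$. The constant in $h$ makes its mean vanish. We have $L_3h=4if$ and $(h,L_3f)=-2ia_{12}$, while
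\begin{equation*}
(h,h)=2(a_{12}+25\varepsilon^2a_3)=2a_{12}(1+10\varepsilon^2).
\end{equation*}
The coupling never vanishes, so Eq.~\eqref{cond} lists all quadrupole resonances. When no third mode shares the frequency, Eq.~\eqref{beat} yields
\begin{equation}
\Delta=\frac{4|w_3|}{\sqrt{1+10\varepsilon^2}} .
\label{beat2}
\end{equation}

At $\varepsilon=0$ this is the known splitting $4\omega_\eta$~\cite{Qu23}. For the two traps in Fig.~2 of Ref.~\cite{He}, $\varepsilon\simeq-0.63$ and $0.71$, and Eq.~\eqref{beat2} gives $\Delta\simeq0.80\eta$ and $0.50\eta$. This agrees with the ordering of the beat frequencies reported there.

Let hats denote $L^2$ normalization and take $w_3>0$. To leading order, a scissors excitation evolves as
\begin{equation}
\delta n\propto\cos(\omega_{xy}t)\Big[\hat f\cos\frac{\Delta t}{2}-\hat h\sin\frac{\Delta t}{2}\Big],
\end{equation}
so the transfer between the two modes is complete.

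\subsection{Coupling of $xy$ to the shape modes at finite gradient}

We now take $\bm\eta=\eta\bm e_y$ with any $\eta>0$. Then $V$ is diagonal, with $V_1=\kappa\omega_x^2$ and $V_2=\omega_y^2-\rho\eta^2/\kappa$. For a cloud aligned with the trap, $U_{21}=\omega_c(1+\varepsilon)/2$ and $U_{12}=-\omega_c(1-\varepsilon)/2$. Equations~\eqref{stat} and \eqref{W} reduce to $a_3=\omega_z^2$ and
\begin{gather}
\varepsilon\big[V_1+V_2-\tfrac12\omega_c^2(1-\varepsilon^2)\big]=V_1-V_2,\nonumber\\
a_{12}=V_1+V_2+\tfrac12\omega_c^2(1+\varepsilon^2),\label{aligned}\\
w\equiv w_3=\tfrac12\omega_c\sqrt{1-\varepsilon^2}.\nonumber
\end{gather}
The first line is equivalent to the cubic equation of Refs.~\cite{Recati,Taylor}. It has exactly one root with the sign of $V_1-V_2$, and this root has $|\varepsilon|<1$. We select it, and take $\varepsilon=0$ if $V_1=V_2$.

Write the leading part of $\delta\phi$ as
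\begin{equation*}
2c_1\xi_1\xi_2+c_2(\xi_1^2-\xi_2^2)+c_3(\xi_1^2+\xi_2^2)+c_4\xi_3^2 .
\end{equation*}
With $D=\omega^2+4w^2-a_{12}$, Eqs.~\eqref{wave} and \eqref{K} give
\begin{equation}
\begin{aligned}
Dc_1&=4i\omega wc_2,\\
Dc_2&=-4i\omega wc_1+\varepsilon a_{12}c_3,\\
(\omega^2-2a_{12})c_3&=2\varepsilon a_{12}c_2+a_3c_4,\\
(\omega^2-3a_3)c_4&=\varepsilon a_{12}c_2+a_{12}c_3 .
\end{aligned}
\end{equation}
The exact secular equation is therefore
\begin{multline}
(D^2-16w^2\omega^2)\big[\omega^4-(2a_{12}+3a_3)\omega^2+5a_{12}a_3\big]\\
=\varepsilon^2a_{12}^2\,(2\omega^2-5a_3)\,D .
\label{even}
\end{multline}

Both degeneracy conditions have exact continuations. If $V_1=V_2$, two of the frequencies are $|\sqrt{a_{12}}\pm\omega_c|$. If $\sqrt{5/2}\,\omega_z=|\sqrt{a_{12}}\pm2w|$, both sides of Eq.~\eqref{even} vanish at $\omega=\sqrt{5/2}\,\omega_z$. The second condition thus splits into two branches, on each of which one mode is pinned to this frequency.

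Equation~\eqref{even} also gives the width of the second resonance. Let $X=\omega^2-a_{12}$, $\delta=a_3-2a_{12}/5$ and $w$ be small and of the same order. The leading terms are $(1+10\varepsilon^2)X^2-25\varepsilon^2\delta X=16a_{12}w^2$, so that
\begin{equation}
\Delta^2=\frac{16w^2}{1+10\varepsilon^2}+\Big[\frac{25\varepsilon^2\delta}{2\omega_{xy}(1+10\varepsilon^2)}\Big]^2 .
\label{width}
\end{equation}
At $\delta=0$ this confirms Eq.~\eqref{beat2} independently.

\subsection{Coupling of $xz$ and $yz$ at finite gradient}

For the pair $\xi_1\xi_3$ and $\xi_2\xi_3$, Eq.~\eqref{wave} gives $(\omega^2+w^2-a_{13})(\omega^2+w^2-a_{23})=4w^2\omega^2$. The two frequencies of the Lissajous motion are
\begin{equation}
\omega_\pm^2=\frac{a_{12}}2+a_3+w^2\pm\sqrt{\frac{\varepsilon^2a_{12}^2}{4}+2w^2(a_{12}+2a_3)} .
\label{odd}
\end{equation}
Since Eq.~\eqref{aligned} implies $a_{12}+2w^2=V_1+V_2+\omega_c^2$, they satisfy
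\begin{equation}
\omega_+^2+\omega_-^2=\kappa\omega_x^2+\omega_y^2+2\omega_z^2-\rho\eta^2 .
\label{pair}
\end{equation}
Off resonance the frequency shifts are of order $\eta^2$, as is the deformation of the cloud. If that deformation is omitted, as in the coupled equations of Ref.~\cite{He}, the last term of Eq.~\eqref{pair} becomes $+2\omega_\eta^2$. Including it reverses the sign of the summed shift.

\section{Higher Multipole Modes}\label{multi}

The first degeneracy condition expresses a symmetry about the field axis. The second does not, and it might seem to be an accident of the quadrupole shell. We now show that resonances of this second kind occur in every shell.

Let $\omega_y=\omega_z=\omega_\perp$ and $\gamma=\kappa\omega_x^2/\omega_\perp^2$, and consider any weak gradient with $\omega_c\neq0$. By Eq.~\eqref{weak}, $\bm w$ is perpendicular to the symmetry axis, and $|\bm w|=\omega_c\sqrt\gamma/(1+\gamma)$. The field therefore changes the azimuthal number $M$ about that axis by one.

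Our claim is the following. \emph{For every $\ell\ge2$ and every $M=\ell-1,\ell-3,\ldots$ with $M\geq1$, there is a $\gamma>1$ at which the lowest modes of $\mathcal H_\ell$ with azimuthal numbers $M$ and $M-1$ are degenerate and coupled by the field.} This gives $\lfloor\ell/2\rfloor$ resonant pairs in each shell.

\subsection{Existence of the resonances}

Set $\zeta=\xi_2+i\xi_3$. For $M\geq0$, a basis of leading parts is
\begin{equation}
e^M_p=(-1)^p\zeta^{M+p}\bar\zeta^{\,p}\xi_1^{\,j},\qquad j=\ell-M-2p,
\end{equation}
with $p,j\ge0$. It is orthogonal in the product~\eqref{product}. The ladder operators $L_\pm=L_2\pm iL_3$ are $L_+=2\xi_1\partial_{\bar\zeta}-\zeta\partial_1$ and $L_-=\bar\zeta\partial_1-2\xi_1\partial_\zeta$. With $K$ in units of $\omega_\perp^2$,
\begin{align}
Ke^M_p={}&\Big[M+2p(M+p+1)+\frac{\gamma}{2}j(j+1)\Big]e^M_p\nonumber\\
&-2p(M+p)e^M_{p-1}-\frac\gamma2j(j-1)e^M_{p+1},\label{tri}\\
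L_-e^M_p={}&-2(M+p)e^{M-1}_p-j\,e^{M-1}_{p+1}.\label{lower}
\end{align}

We first show that the coupling is nonzero. The matrix~\eqref{tri} is tridiagonal, with strictly negative entries next to the diagonal. By the Perron-Frobenius theorem, its lowest eigenvalue $\lambda_M(\gamma)$ is simple, hence analytic in $\gamma$, and its eigenvector $f_M$ has positive components. All coefficients in Eq.~\eqref{lower} have the same sign. Hence $(f_{M-1},L_-f_M)<0$ for every $\gamma>0$ and $M\geq1$.

Next we show that the levels cross. At $\gamma=1$, $f_M$ is the solid harmonic $\xi^\ell Y_{\ell M}$, and $\lambda_M=\ell$ for all $M$~\cite{Stringari96}. We use the identity
\begin{equation*}
\partial_1(\xi^\ell Y_{\ell M})=\sqrt{\frac{2\ell+1}{2\ell-1}(\ell^2-M^2)}\;\xi^{\ell-1}Y_{\ell-1,M}.
\end{equation*}
The Hellmann-Feynman theorem then gives
\begin{equation}
\lambda_M'(1)=\frac{\int(1-\xi^2)|\partial_1f_M|^2}{2\int|f_M|^2}=\frac{\ell^2-M^2}{2\ell-1}.
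\end{equation}
Thus $\lambda_M<\lambda_{M-1}$ just above $\gamma=1$.

As $\gamma\to\infty$, the matrix $K/\gamma$ becomes triangular, with diagonal entries $j(j+1)/2$. If $\ell-M$ is odd, the smallest $j$ is $1$ in sector $M$ and $0$ in sector $M-1$. Then $\lambda_M/\gamma\to1$ while $\lambda_{M-1}/\gamma\to0$, so the order of the levels is reversed. The difference $\lambda_M-\lambda_{M-1}$ changes sign at some $\gamma>1$, which proves the claim.

These resonances survive when the axial symmetry is broken. Csord\'as and Graham~\cite{CG} constructed an operator that commutes with $K$, preserves shells and parities, and is analytic in the $a_i$. For $a_2=a_3\neq a_1$ it reduces, on each shell, to a nonzero multiple of $L_1^2$ plus a linear function of $K$. The matrices~\eqref{tri} have simple spectra, so the joint eigenvalues of the two operators are simple within each parity class.

It follows that the real and imaginary parts of $f_M$ and $f_{M-1}$ continue analytically to nearby triaxial traps. At least one pair of them has a nonzero coupling. By continuity, both this coupling and the sign change of the level difference persist for all $\omega_y/\omega_z$ sufficiently close to one.

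\subsection{Beat frequencies in closed form}

The resonance with $M=\ell-1$ is solvable for every $\ell$. Here $f_{\ell-1}=\xi_1\zeta^{\ell-1}$ and $\lambda_{\ell-1}=\ell-1+\gamma$. In the sector $M=\ell-2$, Eq.~\eqref{tri} gives
\begin{equation*}
K(e_0+e_1)=(3\gamma-\ell)e_0+(3\ell-2-\gamma)e_1 .
\end{equation*}
At $\gamma=\ell-\frac12$ both coefficients equal $\lambda_{\ell-1}$, so $f_{\ell-2}=e_0+e_1$. The resonance lies at
\begin{equation}
\frac{m}{m^*}\omega_x^2=\big(\ell-\tfrac12\big)\omega_\perp^2,\qquad
\omega^2=\big(2\ell-\tfrac32\big)\omega_\perp^2 .
\label{laddercond}
\end{equation}

To find the coupling, note that $L_+f_{\ell-2}=-4f_{\ell-1}$ and $L_-f_{\ell-1}=-2(\ell-1)e_0-e_1$. The norms satisfy $(e_0,e_0)/(e_1,e_1)=\gamma/[2(\ell-1)]$. The product of the two projection coefficients is
\begin{equation}
T_\ell=4\,\frac{2(\ell-1)(\gamma+1)}{\gamma+2(\ell-1)}=\frac{8(\ell-1)(2\ell+1)}{6\ell-5}.
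\end{equation}

For $\ell\ge3$ no further degenerate mode couples to this pair. The sector $M=\ell$ has the single eigenvalue $\ell\ne\lambda_{\ell-1}$. In the sector $M=\ell-3$, Eq.~\eqref{tri} gives $\det(K-\lambda_{\ell-1})=4(\ell-2)(\gamma-1)\neq0$. Since $\Lambda=\frac12(w_2-iw_3)L_++\frac12(w_2+iw_3)L_-$, the splitting is $|\bm w|\sqrt{T_\ell}$, or
\begin{equation}
\Delta_\ell=4\omega_c\sqrt{\frac{(\ell-1)(2\ell-1)}{(2\ell+1)(6\ell-5)}},\qquad \ell\geq3 .
\label{ladder}
\end{equation}
The beating does not slow down at high order, since $\Delta_\ell\to\sqrt{8/3}\,\omega_c$.

For $\ell=2$, both $M=\pm1$ couple to $M=0$. This adds a factor $\sqrt2$ and gives $\Delta=\sqrt{80/7}\,|\bm w|$. Equation~\eqref{laddercond} is then the second degeneracy condition with $\varepsilon=1/5$, and the splitting agrees with Eq.~\eqref{beat2}. The resonance of Ref.~\cite{He} is thus the first member of the hierarchy.

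The octupole member can also be followed through the whole range of triaxial traps. When $7a_3=2a_{12}$, Eq.~\eqref{K} shows that the modes with leading parts $f=\xi_1\xi_2\xi_3$ and $h=\xi_3(\xi_1^2-\xi_2^2-\frac73\varepsilon\xi_3^2)$ both have $\omega^2=a_1+a_2+a_3$. Here $L_3h=4if$, $(h,L_3f)=-2ia_{12}\sqrt{a_3}$, and $(h,h)=2a_{12}\sqrt{a_3}\,(1+14\varepsilon^2/3)$. Away from additional degeneracies, Eq.~\eqref{beat} gives
\begin{equation}
\Delta=\frac{4|w_3|}{\sqrt{1+14\varepsilon^2/3}} .
\end{equation}
At the axially symmetric point $\varepsilon=3/7$, this reproduces $\Delta_3$ for a gradient along $y$.

\section{Effect of the spin-dependent interaction}\label{inter}

We next allow $G\neq1$, working in the zero-momentum phase and to first order in $\bm\eta=\eta\bm e_y$. Eliminating $s_z$ from Eq.~\eqref{energy} to second order in $u$ replaces $g$ by $\bar g=g(1+G)/2$. It also gives the density-dependent effective mass known from the uniform gas~\cite{Martone}, through
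\begin{equation}
\rho(n)=\frac{\Omega_c}{\Omega+g(1-G)n}.
\end{equation}
Quadratic polynomials no longer solve the mode equations. We therefore expand in $\sigma=g(1-G)n_0(0)/\Omega$, which is small when $\mu\ll\Omega$ even if $1-G$ is of order one.

Let a bar on $a_i$, $w$, $\varepsilon$, $\omega_{xy}$, $A$ and $K$ mean that they are computed with the constant
\begin{equation}
\bar\rho=\rho\big(\tfrac49n_0(0)\big).
\end{equation}
We assume that $\bar\omega_{xy}$ is not also a frequency of $\mathcal H_4$. We will show that, up to $O(\sigma^2)$, the resonance conditions are Eq.~\eqref{cond} with barred quantities, and
\begin{equation}
\Delta=\frac{4|\bar w|}{\sqrt{1+10\bar\varepsilon^2}}
\Big[1+\frac{\sigma\bar\varepsilon}{9}\Big(1+\frac{\omega_x^2}{\omega_y^2}\Big)\Big].
\label{beatG}
\end{equation}

The density is $n_0=n_0(0)\tau$, with $\tau=1-\xi^2$. Writing the equilibrium phase as $2\mu\chi$, the flow in the variables $\bm\xi$ is
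\begin{align}
\bm v={}&(\omega_x^2\partial_1\chi,\ \omega_y^2\partial_2\chi,\ \omega_z^2\partial_3\chi)\nonumber\\
&-\rho(n_0)\big(\omega_x^2\partial_1\chi+\eta\,\omega_x\xi_2/\omega_y\big)\bm e_1 ,
\end{align}
and it obeys $\nabla\cdot(\tau\bm v)=0$. Let $\bm b$ be the same field with $\rho$ replaced by $d(n\rho)/dn$. The linearized equations are
\begin{equation}
\begin{aligned}
\bar g\,[\partial_t\delta n+\nabla\cdot(\bm b\,\delta n)]&=K_\sigma\delta\phi,\\
(\partial_t+\bm b\cdot\nabla)\delta\phi&=-\bar g\,\delta n .
\end{aligned}
\end{equation}
Here $K_\sigma$ is $K$ with $a_1$ replaced by $\omega_x^2[1-\rho(n_0)]$, placed between the derivatives. To first order in $\bm b$, two real orthogonal modes of equal frequency are split by
\begin{equation}
\Delta=\frac{|\langle\bm b\cdot(f\nabla h-h\nabla f)\rangle|}{\sqrt{\langle f^2\rangle\langle h^2\rangle}},
\label{general}
\end{equation}
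where $\langle\cdot\rangle$ is the average over the ball.

The expansion rests on three radial integrals:
\begin{subequations}
\begin{align}
\int_0^1\tau(\tau-\tfrac49)\,\xi^4d\xi&=0,\label{Ia}\\
\int_0^1(2\tau-\tfrac49)\,\xi^6d\xi&=0,\label{Ib}\\
\int_0^1(2\tau-\tfrac49)\,\xi^4d\xi&=\tfrac{8}{315}.\label{Ic}
\end{align}
\end{subequations}
To first order, $\rho(n_0)=\bar\rho\,[1-\sigma(\tau-\frac49)]$. The matrix elements of $K_\sigma-\bar K$ within $\mathcal H_2$ are proportional to $\langle\tau(\tau-\frac49)\partial_1f\,\partial_1h\rangle$, and they all vanish by Eq.~\eqref{Ia}. The six field-free frequencies are therefore those of $\bar K$, which establishes the resonance conditions.

The perturbation maps $\mathcal H_2$ to even quartic polynomials orthogonal to $\mathcal H_0$ and $\mathcal H_2$. The corrections to the modes~\eqref{fh} thus lie in $\mathcal H_4$. They do not contribute to Eq.~\eqref{general} at first order, because rotations preserve shells.

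It remains to correct the flow. At zeroth order $\chi=\bar w\xi_1\xi_2/\omega_y^2$ and $\bm v=\bm b=\bar w(-\xi_2,\xi_1,0)$. The average in the numerator of Eq.~\eqref{general} is then $-8\bar w/35$. With $\beta=1+\omega_x^2/\omega_y^2$, the first-order terms are
\begin{equation}
\begin{aligned}
\delta\bm v&=\bar A\nabla\chi_1+\sigma\beta\bar w\,(\tau-\tfrac49)\,\xi_2\bm e_1,\\
\delta\bm b&=\bar A\nabla\chi_1+\sigma\beta\bar w\,(2\tau-\tfrac49)\,\xi_2\bm e_1 .
\end{aligned}
\end{equation}
Continuity gives $\bar K\chi_1=-\sigma\beta\bar w(2\tau-\frac49)f$. Projecting on $f$ and using Eq.~\eqref{Ib}, we obtain $\langle f\chi_1\rangle=0$.

Now set $\bm J=\bar A(f\nabla h-h\nabla f)$. Degeneracy implies $\nabla\cdot(\tau\bm J)=0$, so $\bm J$ is tangent to the surface of the ball. Equation~\eqref{fh} also gives $\nabla\cdot\bm J\propto f$. Integrating by parts, $\langle\nabla\chi_1\cdot\bm J\rangle\propto\langle f\chi_1\rangle=0$, and $\chi_1$ drops out.

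In the remaining part of $\delta\bm b$, Eq.~\eqref{Ib} removes everything except the constant term of $h$. By Eq.~\eqref{Ic}, that term contributes $-8\sigma\beta\bar w\bar\varepsilon/315$. Its ratio to $-8\bar w/35$ is $\sigma\beta\bar\varepsilon/9$, which proves Eq.~\eqref{beatG}.

The two resonances respond differently when $G$ is varied in a fixed trap. The first is a double zero of $F(a_{12})$ and is detuned only at order $\sigma^2$. This explains why its beating persisted in the simulations of Ref.~\cite{He}. The second is detuned at first order, with $\delta=-\frac{8}{45}\sigma\omega_x^2\Omega_c/\Omega$ in Eq.~\eqref{width}, and the trap must be retuned to restore full transfer.

At the first resonance the frequencies are $\bar\omega_{xy}\pm2\bar w$, and $d\bar\omega_{xy}^2/d\sigma=\frac49\omega_x^2\Omega_c/\Omega$ at $G=1$. For a weak gradient, both frequencies therefore decrease as $G$ passes through $1$. Reference~\cite{He} instead extracted a minimum at $G=1$ from simulations at finite atom number. That minimum is absent from weak-gradient HD theory, and we have not determined its origin.

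\section{Effect of Gradient Strength and Direction}\label{direction}

We return to $G=1$ and let $\bm\eta$ be arbitrary. The cloud is now deformed and tilted, and both $A$ and $\bm w$ depend nonlinearly on $\bm\eta$. Nevertheless, for every solution of Eq.~\eqref{stat}, the $(\ell+1)(\ell+2)/2$ frequencies of each shell obey
\begin{equation}
\sum_\nu\omega_{\ell\nu}^2=\binom{\ell+3}{4}\Big(\frac{m}{m^*}\omega_x^2+\omega_y^2+\omega_z^2-\rho|\bm\eta|^2\Big).
\label{sumrule}
\end{equation}
For $\ell=1$ this is a single-particle statement, by the harmonic potential theorem~\cite{Dobson}. For $\ell\ge2$ it concerns internal modes of the interacting cloud.

To prove it, we write Eq.~\eqref{wave} on $\mathcal H_\ell$ as the eigenvalue problem of
\begin{equation}
\mathcal M=\begin{pmatrix}\Lambda&1\\K&\Lambda\end{pmatrix}.
\end{equation}
Complex conjugation preserves $K$ and reverses $\Lambda$, and both are Hermitian. The determinant of $(\omega-\Lambda)^2-K$ is therefore even in $\omega$, and the eigenvalues come in pairs $\pm\omega_{\ell\nu}$. Using rotational invariance of the trace,
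\begin{equation}
\sum_\nu\omega_{\ell\nu}^2=\tfrac12\tr\mathcal M^2=\tr K+|\bm w|^2\tr L_3^2 .
\end{equation}

In the basis $\xi_1^{n_1}\xi_2^{n_2}\xi_3^{n_3}$, the diagonal entries of $K$ are $\sum_ia_in_i(n_i+1)/2$, and those of $L_3^2$ are $2n_1n_2+n_1+n_2$. At fixed $n_1+n_2=k$,
\begin{equation*}
\sum\frac{n_1(n_1+1)}2=\frac12\sum(2n_1n_2+k)=\binom{k+2}{3}.
\end{equation*}
Summing over $0\le k\le\ell$ gives
\begin{equation}
\sum_\nu\omega_{\ell\nu}^2=\binom{\ell+3}{4}\big(\tr A+2|\bm w|^2\big).
\end{equation}
Finally, $2|\bm w|^2=-\tr W^2=-\tr U^2$. Equation~\eqref{stat} then yields
\begin{align}
\tr A+2|\bm w|^2&=\tr V+\tr U^TU-\tr U^2\nonumber\\
&=\tr V+\omega_c^2 .
\end{align}
The unknown shape of the cloud has cancelled. Inserting Eqs.~\eqref{CV} and \eqref{wc} proves Eq.~\eqref{sumrule}.

In the zero-momentum phase, the sum of the six squared quadrupole frequencies thus falls by exactly $5(\Omega_c/\Omega)|\bm\eta|^2$. This determines the magnitude of the gradient without tuning the trap or knowing the direction. The resonances supply complementary information. By Eqs.~\eqref{weak} and \eqref{beat}, those with $k=3$ and $k=2$ respond linearly to $|\eta_y|$ and $|\eta_z|$, respectively.

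Equation~\eqref{wave} also controls stability. Its expectation value in a normalized mode is
\begin{equation}
\omega^2-2\omega\langle\delta\phi|\Lambda|\delta\phi\rangle-\langle\delta\phi|K-\Lambda^2|\delta\phi\rangle=0,
\end{equation}
so $\omega$ is real whenever $K\geq\Lambda^2$ on the shell. The Appendix shows that this holds on $\mathcal H_2$ for the ellipsoid of lowest energy, whatever the gradient.

For general $\ell$, let $V_{\min}$ be the smallest eigenvalue of $V$. Since $A\geq V$, comparison with the isotropic spectrum gives $K\geq\ell V_{\min}$. Equation~\eqref{W} gives $|\bm w|\le\omega_c/2$, and hence $\Lambda^2\le\ell^2\omega_c^2/4$. All frequencies are therefore real in the shells with $\ell\omega_c^2\le4V_{\min}$. Higher shells may develop the instabilities associated with vortex nucleation~\cite{Sinha,Taylor}.

\section{Conclusions}\label{concl}

We have shown that a synthetic magnetic field produces beating resonances in every multipole order, with the scissors-shape beating of Ref.~\cite{He} as the lowest case. Their beat frequencies follow from one algebraic formula, which we evaluated for the quadrupole resonances and for an infinite series of higher ones. At finite gradient, the spectrum obeys an exact sum rule in every shell, for any trap and field direction. Spin-dependent interactions detune the second quadrupole resonance at first order, but leave the first intact.

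These results concern small oscillations in the HD limit. The list of resonances is complete for $\ell=2$, while for $\ell\ge3$ our count is a lower bound. The treatment of $G\ne1$ is of first order in $\eta$ and $\sigma$. We have performed no Gross-Pitaevskii simulations, and corrections from finite atom number and finite amplitude remain to be calculated.

\appendix*

\section{Stationary states for an arbitrary gradient}

Consider states with $N$ atoms, density $n\propto\max(1-\bm q^TS^{-1}\bm q,0)$ and phase $\frac12\bm q^T\Phi\bm q$. Here $S$ is positive definite and $\Phi$ is symmetric. With $U=\Phi-C$, their energy is
\begin{equation}
\frac EN=\frac1{14}\tr\big[(V+U^TU)S\big]+\frac27gn(0),
\end{equation}
where $n(0)\propto(\det S)^{-1/2}$.

Because $V>0$, an upper bound on $E$ bounds $S$ from above and $\det S$ from below. It then bounds $S^{-1}$ and $U$ as well, so a minimum exists. Varying $\Phi$ gives $US+SU^T=0$. Varying $S$ gives $V+U^TU=2\mu S^{-1}$, with $\mu=gn(0)$. Together with $U-U^T=B$, these are Eq.~\eqref{stat} for $A=2\mu S^{-1}$. The minimizer is thus an exact stationary solution.

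The tangent directions to this family are all real $\delta n,\delta\phi\in\mathcal H_2$, up to a constant phase. The displacement of the surface enters $E-\mu N$ only at third order. The second variation is therefore a positive multiple of
\begin{equation}
\int_{\xi<1}d^3\xi\,\big[(g\,\delta n)^2+2g\,\delta n\,(i\Lambda\delta\phi)+\delta\phi\,K\delta\phi\big],
\end{equation}
and it is nonnegative at the minimum. The function $i\Lambda\delta\phi$ is real and lies in $\mathcal H_2$, so we may choose $g\,\delta n=-i\Lambda\delta\phi$. This gives $\int\delta\phi\,(K-\Lambda^2)\delta\phi\geq0$. Since $K-\Lambda^2$ is real and symmetric, $K\geq\Lambda^2$ on $\mathcal H_2$.

\begin{thebibliography}{99}
\bibitem{Spielman} I. B. Spielman, Phys. Rev. A \textbf{79}, 063613 (2009).
\bibitem{Lin09} Y.-J. Lin, R. L. Compton, K. Jim\'enez-Garc\'ia, J. V. Porto, and I. B. Spielman, Nature \textbf{462}, 628 (2009).
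\bibitem{Lin11} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{Martone} G. I. Martone, Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A \textbf{86}, 063621 (2012).
\bibitem{Stringari17} S. Stringari, Phys. Rev. Lett. \textbf{118}, 145302 (2017).
\bibitem{Review} G. I. Martone and S. Stringari, arXiv:2608.10722.
\bibitem{QuStringari} C. Qu and S. Stringari, Phys. Rev. Lett. \textbf{120}, 183202 (2018).
\bibitem{LeBlanc} L. J. LeBlanc \textit{et al.}, Proc. Natl. Acad. Sci. USA \textbf{109}, 10811 (2012).
\bibitem{Qu23} C. Qu, C.-H. Li, Y. P. Chen, and S. Stringari, Phys. Rev. A \textbf{108}, 053316 (2023).
\bibitem{He} H. He, F. Pang, Y. Zhang, and C. Qu, Phys. Rev. Research \textbf{7}, 013219 (2025); arXiv:2506.09341.
\bibitem{Pang} F. Pang, H. He, Y. Zhang, and C. Qu, arXiv:2506.09339.
\bibitem{Chen} S. Chen, J. Wang, and Y. Li, arXiv:2611.04719.
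\bibitem{Stringari96} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).
\bibitem{CG} A. Csord\'as and R. Graham, Phys. Rev. A \textbf{59}, 1477 (1999); arXiv:cond-mat/9809002, Sec.~III.
\bibitem{Recati} A. Recati, F. Zambelli, and S. Stringari, Phys. Rev. Lett. \textbf{86}, 377 (2001).
\bibitem{Sinha} S. Sinha and Y. Castin, Phys. Rev. Lett. \textbf{87}, 190402 (2001).
\bibitem{Taylor} L. B. Taylor, R. M. W. van Bijnen, D. H. J. O'Dell, N. G. Parker, S. J. J. M. F. Kokkelmans, and A. M. Martin, Phys. Rev. A \textbf{84}, 021604(R) (2011).
\bibitem{Prasad} S. B. Prasad, B. C. Mulkerin, and A. M. Martin, Phys. Rev. A \textbf{101}, 063608 (2020); arXiv:2004.02568.
\bibitem{Bargmann} V. Bargmann, Commun. Pure Appl. Math. \textbf{14}, 187 (1961).
\bibitem{Dobson} J. F. Dobson, Phys. Rev. Lett. \textbf{73}, 2244 (1994).
\end{thebibliography}

\end{document}
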